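# A corrector-free proof of the singular perturbation theorem for the Heisenberg Ornstein–Uhlenbeck operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mannucci, Marchi and Tchou proved that the value functions of a two-scale control problem with a subelliptic fast variable converge to the solution of an averaged Bellman equation. We give a short proof that uses no cell problem, corrector, perturbed test function, Liouville theorem or terminal-layer barrier. We integrate the dynamic programming principle against the invariant measure and pass to the limit. The proof also removes the differentiability assumption on the Hamiltonian and allows all positive mean-reversion rates.

## 1. The theorem

Fix $T,a>0$ and a compact metric space $U$. We assume the following.

**(H1)** For $y\in\mathbb R^3$,
$$
\sigma(y)=\begin{pmatrix}1&0\\0&1\\2y_2&-2y_1\end{pmatrix},\qquad b(y)=-(k_1y_1,k_2y_2,k_3y_3),\qquad k:=\min_i k_i>0 .
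$$

**(H2)** The maps $\tilde\phi,\tilde\sigma,f$ on $\mathbb R^n\times\mathbb R^3\times U$ take values in $\mathbb R^n$, $\mathbb R^{n\times2}$ and $\mathbb R$ respectively. They are continuous, and Lipschitz in $(x,y)$ uniformly in $u$. The first two are bounded, and $|f|\le C(1+|x|)$.

**(H3)** The function $g(x,y)$ is continuous, and $|g|\le C(1+|x|)$.

Set
$$
H(x,y,p,M,Z)=\min_{u\in U}\big\{-\operatorname{tr}(\tilde\sigma\tilde\sigma^TM)-\tilde\phi\cdot p-2\operatorname{tr}(\tilde\sigma\sigma^TZ)-f\big\},\qquad
\mathcal L=\operatorname{tr}(\sigma\sigma^TD^2_{yy})+b\cdot D_y .
$$
A *solution* of a Cauchy problem will mean a continuous viscosity solution with at most polynomial growth in space. For $0<\epsilon\le1$, let $V^\epsilon$ be the solution on $[0,T]\times\mathbb R^n\times\mathbb R^3$ of
$$
-\partial_tV^\epsilon+H\Big(x,y,D_xV^\epsilon,D^2_{xx}V^\epsilon,\frac{D^2_{xy}V^\epsilon}{\sqrt\epsilon}\Big)-\frac1\epsilon\mathcal LV^\epsilon+aV^\epsilon=0,\qquad V^\epsilon(T,\cdot)=g. \tag{1}
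$$

**Theorem.** *Assume (H1)–(H3). The diffusion generated by $\mathcal L$ has a unique invariant probability measure $\mu$. Put*
$$
\overline H(x,p,M)=\int H(x,y,p,M,0)\,\mu(dy),\qquad \overline g(x)=\int g(x,y)\,\mu(dy).
$$
*Then the problem*
$$
-\partial_tV+\overline H(x,DV,D^2V)+aV=0\ \text{ in }(0,T)\times\mathbb R^n,\qquad V(T,\cdot)=\overline g \tag{2}
$$
*has a unique solution $V$, and $|V|\le C(1+|x|)$. As $\epsilon\to0$, $V^\epsilon\to V$ uniformly on compact subsets of $[0,T)\times\mathbb R^n\times\mathbb R^3$.*

### Previous results

Mannucci, Marchi and Tchou [14, Theorem 2.1] proved this convergence on compact subsets of $(0,T)\times\mathbb R^n\times\mathbb R^3$. They make two further assumptions:

- $k_1,k_2>4$.
- The function $y\mapsto H(x,y,p,M,0)$ and its first two $y_3$-derivatives are bounded and Lipschitz. This is their (A6). It excludes, for example, the Bellman Hamiltonian $-|p\sin y_3|$.

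Continuity in $u$ is implicit in [14], and it is no restriction. One can replace $U$ by the closure of $\{(\tilde\phi,\tilde\sigma,f)(\cdot,\cdot,u):u\in U\}$ under locally uniform convergence. This set is compact by Arzelà–Ascoli and gives the same $H$.

The proof in [14] follows the perturbed test function method of Evans [7], as developed in [1, 2]. It imports the invariant measure, a Liouville theorem and two ergodic limit theorems from [13]. It then constructs a corrector and proves a global Lipschitz bound, logarithmic growth and $C^{2,\alpha}$ regularity for it. Finally it analyses the half-relaxed limits, using a Lyapunov penalization in the interior and a parabolic barrier at $t=T$. The same scheme is applied to a Grushin operator in [15].

I know of no simpler published proof of this theorem. Among related works, Bardi and Kouhkouh [3] allow unbounded data and Ghilli and Marchi [9] obtain rates, both for uniformly elliptic fast operators. Święch [17] extends the viscosity method to Hilbert spaces. Probabilistic methods are used by Guatteri and Tessitore [10], for additive fast noise and uncontrolled slow diffusion, and by Hu and Wang [11], for equations driven by $G$-Brownian motion.

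### What is new

The main contribution is the proof. The removal of the two extra assumptions is a by-product. We work with
$$
v^\epsilon(t,x)=\int V^\epsilon(t,x,y)\,\mu(dy),
$$
which amounts to starting the fast variable in equilibrium. This has two effects.

1. We have $v^\epsilon(T,\cdot)=\overline g$ exactly, and the $v^\epsilon$ are equicontinuous up to $t=T$. There is no terminal layer to analyse.
2. The fast variable has law $\mu$ at every time, whatever the control. So $\overline H$ appears directly from Itô's formula, for every $\epsilon$, and no corrector is needed.

The tools are classical. Coupling by a common noise and starting from time $-\infty$ are standard for dissipative equations [6]. Coupling estimates for two-scale value functions appear in [10, 11], and [11] also argues by compactness and dynamic programming. The identification of the limit follows the monotonicity and consistency argument of Barles and Souganidis [4].

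## 2. Two textbook facts

Besides basic Itô calculus we use only the two facts below. Neither involves ergodicity or a limit in $\epsilon$. The control representation and the comparison principle are also taken as standard in [14].

Let $W$ be a two-dimensional Brownian motion. For a progressively measurable $U$-valued control $(u_s)$, consider
$$
\begin{aligned}
dX_s&=\tilde\phi(X_s,Y_s,u_s)\,ds+\sqrt2\,\tilde\sigma(X_s,Y_s,u_s)\,dW_s,&X_0&=x,\\
dY_s&=\epsilon^{-1}b(Y_s)\,ds+\sqrt{2/\epsilon}\;\sigma(Y_s)\,dW_s,&Y_0&=y .
\end{aligned}
$$
The coefficients are Lipschitz in $(x,y)$ uniformly in $u$. The process $Y=Y^y$ depends neither on $x$ nor on the control. For $\varphi$ as in (H3), define
$$
S^\epsilon_h\varphi(x,y)=\sup_{(u_s)}\mathbb E\Big[\int_0^he^{-as}f(X_s,Y_s,u_s)\,ds+e^{-ah}\varphi(X_h,Y_h)\Big].
$$
Clearly $\varphi\le\varphi'$ implies $S_h^\epsilon\varphi\le S_h^\epsilon\varphi'$.

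**Fact A** (dynamic programming; [12, §3.1], [16, Chapters 3–4]; see also [8]). *For fixed $\epsilon$, the function $S_h^\epsilon\varphi(x,y)$ is continuous in $(h,x,y)$. The unique solution of (1) is $V^\epsilon(t,\cdot)=S^\epsilon_{T-t}g$, and*
$$
V^\epsilon(t,\cdot)=S^\epsilon_h\big[V^\epsilon(t+h,\cdot)\big]\qquad(0\le t\le t+h\le T). \tag{3}
$$

**Fact B** (comparison in a ball; [5, Theorem 8.2]). *Let $F(x,p,M)$ be continuous and nonincreasing in $M$. Suppose that*
$$
F(x',\alpha(x-x'),M')-F(x,\alpha(x-x'),M)\le C\big(\alpha|x-x'|^2+|x-x'|\big) \tag{4}
$$
*whenever $\alpha>0$ and $M\xi\cdot\xi-M'\xi'\cdot\xi'\le3\alpha|\xi-\xi'|^2$ for all $\xi,\xi'\in\mathbb R^n$. Let $B$ be a ball. Let $w_1,w_2\in C([0,T]\times\overline B)$ be a viscosity subsolution and supersolution of*
$$
-\partial_tw+F(x,Dw,D^2w)+aw=0\quad\text{in }(0,T)\times B.
$$
*If $w_1\le w_2$ at $t=T$ and $w_1\le0\le w_2$ on $[0,T]\times\partial B$, then $w_1\le w_2$.*

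## 3. Proof of the theorem

Constants $C$ never depend on $\epsilon$, on the control or on the starting point.

### 3.1. The fast process

**Lemma 1.** *The process $Y$ has a unique invariant probability measure $\mu$. It is independent of $\epsilon$ and has a finite second moment. For all $s\ge0$,*
$$
\mathbb E|Y^y_s-Y^{y'}_s|^2\le Ce^{-ks/\epsilon}|y-y'|^2,\qquad \mathbb E|Y_s^y|^2\le C(1+|y|^2). \tag{5}
$$

*Proof.* By Brownian scaling we may take $\epsilon=1$. The difference $\Delta=Y^y-Y^{y'}$ satisfies $\Delta_i(s)=e^{-k_is}\Delta_i(0)$ for $i=1,2$, and
$$
d\Delta_3=-k_3\Delta_3\,ds+2\sqrt2\,(\Delta_2\,dW_1-\Delta_1\,dW_2).
$$
Itô's isometry gives
$$
\mathbb E\,\Delta_3(s)^2=e^{-2k_3s}\Delta_3(0)^2+8\int_0^se^{-2k_3(s-r)}\big(\Delta_1(r)^2+\Delta_2(r)^2\big)\,dr .
$$
Hence $\mathbb E|\Delta(s)|^2\le(1+8s)e^{-2ks}|y-y'|^2$, which proves the first bound.

Extend $W$ to a two-sided Brownian motion and set
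$$
\begin{aligned}
Z_i(s)&=\sqrt2\int_{-\infty}^se^{-k_i(s-r)}\,dW_i(r)\qquad(i=1,2),\\
Z_3(s)&=2\sqrt2\int_{-\infty}^se^{-k_3(s-r)}\big(Z_2(r)\,dW_1(r)-Z_1(r)\,dW_2(r)\big).
\end{aligned}
$$
These integrals converge in $L^2$ and define a stationary solution of the equation for $Y$. Since $Z(0)$ is independent of the later increments of $W$, its law $\mu$ is invariant.

The first bound now gives $\mathbb E|Y^y_s-Z(s)|^2\le Ce^{-ks}(1+|y|^2)$, which implies the second bound. It also shows that the law of $Y_s^y$ tends to $\mu$ as $s\to\infty$, for every $y$. So $\mu$ is the only invariant probability measure. ∎

Invariance means that, for bounded Borel $\Phi$ and all $s$ and $\epsilon$,
$$
\int\mathbb E\,\Phi(Y^y_s)\,\mu(dy)=\int\Phi\,d\mu. \tag{6}
$$

We record two immediate estimates. Since $\tilde\phi$ and $\tilde\sigma$ are bounded and $|f|+|g|\le C(1+|x|)$,
$$
\mathbb E|X_s-x|^2\le Cs\quad(s\le T),\qquad\text{and hence}\qquad |V^\epsilon(t,x,y)|\le C(1+|x|). \tag{7}
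$$
Next, introduce the weighted norm
$$
\|\varphi\|=\sup_{x,y}\frac{|\varphi(x,y)|}{1+|x|^2+|y|^2}.
$$
We have $|S_h^\epsilon\varphi-S_h^\epsilon\varphi'|\le\sup_{(u_s)}\mathbb E|(\varphi-\varphi')(X_h,Y_h)|$. The moment bounds in (5) and (7) therefore give
$$
\|S^\epsilon_h\varphi-S^\epsilon_h\varphi'\|\le C\|\varphi-\varphi'\|\qquad(0\le h\le T). \tag{8}
$$

### 3.2. Compactness

**Lemma 2.** *The functions $v^\epsilon$ are equicontinuous on compact subsets of $[0,T]\times\mathbb R^n$. As $\epsilon\to0$, $V^\epsilon-v^\epsilon\to0$ uniformly on compact subsets of $[0,T)\times\mathbb R^n\times\mathbb R^3$.*

*Proof.* The continuous function $g/(1+|x|^2+|y|^2)$ vanishes at infinity, so $g$ is a $\|\cdot\|$-limit of functions in $C_c^\infty$. By (8), changing $g$ by $\delta$ in this norm changes $V^\epsilon(t,\cdot)$ by at most $C\delta$ in this norm, for all $t$ and $\epsilon$. The same holds for $v^\epsilon(t,\cdot)$, because $\mu$ has a second moment. It therefore suffices to prove both assertions for $g\in C_c^\infty$.

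*Space variables.* Run the system from $(x,y)$ and from $(x',y')$ with the same control and the same noise. By (5),
$$
\int_0^T\mathbb E|Y_s-Y'_s|^2\,ds\le C\epsilon|y-y'|^2 .
$$
Since $\tilde\phi$ and $\tilde\sigma$ are Lipschitz, it follows that for $s\le T$
$$
\mathbb E|X_s-X_s'|^2\le C\Big(|x-x'|^2+\epsilon|y-y'|^2+\int_0^s\mathbb E|X_r-X'_r|^2\,dr\Big).
$$
Gronwall's lemma gives $\mathbb E|X_s-X'_s|^2\le C(|x-x'|^2+\epsilon|y-y'|^2)$. As $f$ and $g$ are Lipschitz, comparing the two payoffs yields
$$
|V^\epsilon(t,x,y)-V^\epsilon(t,x',y')|\le C|x-x'|+C\big(\sqrt\epsilon+e^{-k(T-t)/(2\epsilon)}\big)|y-y'|. \tag{9}
$$
Taking $x'=x$ and integrating against $\mu(dy')$ proves the second assertion. Taking $y'=y$ shows that $V^\epsilon$ and $v^\epsilon$ are Lipschitz in $x$, uniformly in $t$ and $\epsilon$.

*Time variable.* By (7), dropping the running payoff and the discount factor in (3) causes an error of at most $C(1+|x|)h$. By (7) and (9), replacing $X_h$ by $x$ causes an error of at most $C\sqrt h$. What remains does not depend on the control, so
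$$
\big|V^\epsilon(t,x,y)-\mathbb E\,V^\epsilon(t+h,x,Y_h^y)\big|\le C(1+|x|)\sqrt h .
$$
Integrating against $\mu(dy)$ and using (6), we obtain
$$
|v^\epsilon(t,x)-v^\epsilon(t+h,x)|\le C(1+|x|)\sqrt h\qquad(0\le t\le t+h\le T).
$$
This proves the first assertion. ∎

### 3.3. The effective Hamiltonian

**Lemma 3.** *Let $\psi\in C^\infty([0,T]\times\mathbb R^n)$ have bounded derivatives of orders one, two and three. Fix $(t,x)$ with $t<T$. Then, as $h\downarrow0$, uniformly in $\epsilon$,*
$$
\int S_h^\epsilon[\psi(t+h,\cdot)](x,y)\,\mu(dy)=\psi+h\big(\partial_t\psi-a\psi-\overline H(x,D\psi,D^2\psi)\big)+O(h^{3/2}),
$$
*where $\psi$ and its derivatives on the right are evaluated at $(t,x)$.*

*Proof.* By (H2), the function
$$
G(t,x,y,u)=\partial_t\psi-a\psi+\operatorname{tr}(\tilde\sigma\tilde\sigma^TD^2\psi)+\tilde\phi\cdot D\psi+f
$$
is Lipschitz in $(t,x)$, uniformly in $(y,u)$. Itô's formula and (7) give
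$$
\begin{aligned}
S_h^\epsilon[\psi(t+h,\cdot)](x,y)-\psi(t,x)
&=\sup_{(u_s)}\mathbb E\int_0^he^{-as}G(t+s,X_s,Y^y_s,u_s)\,ds\\
&=\sup_{(u_s)}\mathbb E\int_0^he^{-as}G(t,x,Y^y_s,u_s)\,ds+O(h^{3/2}),
\end{aligned}
$$
uniformly in $y$ and $\epsilon$. Define the bounded continuous function
$$
G^*(y)=\max_{u\in U}G(t,x,y,u)=\partial_t\psi-a\psi-H(x,y,D\psi,D^2\psi,0).
$$
Since $Y$ is uncontrolled, the last supremum equals $\mathbb E\int_0^he^{-as}G^*(Y_s^y)\,ds$. The inequality $\le$ is clear. For the reverse inequality, fix $\delta>0$ and a dense sequence $(u^j)$ in $U$. Let $u_s$ be the first $u^j$ with $G(t,x,Y^y_s,u^j)>G^*(Y^y_s)-\delta$. This control is a Borel function of $Y_s^y$, hence admissible, and it loses at most $\delta h$.

Now integrate against $\mu(dy)$. By (6), the main term becomes
$$
\int_0^he^{-as}\,ds\int G^*\,d\mu=h\int G^*\,d\mu+O(h^2).
$$
By the definition of $\overline H$, this is the assertion. ∎

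### 3.4. Passage to the limit

By (7), Lemma 2 and Arzelà–Ascoli, every sequence $\epsilon\to0$ has a subsequence along which $v^\epsilon$ converges locally uniformly on $[0,T]\times\mathbb R^n$. Call the limit $V$. It is continuous and satisfies $|V|\le C(1+|x|)$. Since $v^\epsilon(T,\cdot)=\overline g$ for every $\epsilon$, we have $V(T,\cdot)=\overline g$.

Along this subsequence, Lemma 2 gives $V^\epsilon\to V$ locally uniformly on $[0,T)\times\mathbb R^n\times\mathbb R^3$. Together with (7), this implies $\|V^\epsilon(s,\cdot)-V(s,\cdot)\|\to0$ for each $s<T$. Integrating (3) against $\mu$ and using (8), we get
$$
V(t,x)=\lim_{\epsilon\to0}\int S^\epsilon_h[V(t+h,\cdot)](x,y)\,\mu(dy)\qquad(0<h<T-t). \tag{10}
$$

We show that $V$ solves (2). Let $\psi$ be smooth, and let $V-\psi$ have a local maximum equal to $0$ at $(t,x)\in(0,T)\times\mathbb R^n$. Take a smooth cutoff $0\le\zeta\le1$ that equals $1$ near $(t,x)$ and has compact support in the region where $V\le\psi$. Replace $\psi$ by $\zeta\psi+(1-\zeta)A\sqrt{1+|\cdot|^2}$ with $A$ large. Then $V\le\psi$ everywhere, and Lemma 3 applies to $\psi$.

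By (10), the monotonicity of $S_h^\epsilon$ and Lemma 3, at the point $(t,x)$ we have
$$
0\le h\big(\partial_t\psi-a\psi-\overline H(x,D\psi,D^2\psi)\big)+O(h^{3/2}).
$$
Dividing by $h$ and letting $h\downarrow0$ gives the subsolution inequality. At a local minimum we use $-A$ in place of $A$, and the inequalities reverse. Thus $V$ solves (2).

### 3.5. Uniqueness

It remains to show that (2) has at most one solution. The function $\overline H$ is continuous by dominated convergence. It is nonincreasing in $M$, and it is Lipschitz in $(p,M)$ uniformly in $x$ because $\tilde\phi$ and $\tilde\sigma$ are bounded.

To check (4), let $M,M'$ be as in Fact B. Take for $\xi,\xi'$ corresponding columns of $\tilde\sigma=\tilde\sigma(x,y,u)$ and $\tilde\sigma'=\tilde\sigma(x',y,u)$. Summing over the columns gives
$$
\operatorname{tr}(\tilde\sigma\tilde\sigma^TM)-\operatorname{tr}(\tilde\sigma'\tilde\sigma'^{\,T}M')\le C\alpha|x-x'|^2 .
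$$
For $p=\alpha(x-x')$, the values of $\tilde\phi\cdot p+f$ at $x$ and at $x'$ differ by at most $C(\alpha|x-x'|^2+|x-x'|)$. Both bounds are uniform in $(y,u)$. They therefore survive minimization in $u$ and integration in $y$, and $\overline H$ satisfies (4).

Let $V_1,V_2$ be solutions of (2) with $|V_i|\le C(1+|x|)^N$, where $N\ge1$. Put $q=e^{K(T-t)}(1+|x|^2)^N$. Then $-\partial_tq=Kq$ and $|Dq|+|D^2q|\le C_Nq$. So for $K$ large and every $\eta>0$, the function $V_1-\eta q$ is a subsolution and $V_2+\eta q$ is a supersolution.

These two functions are ordered at $t=T$. They also satisfy $V_1-\eta q\le0\le V_2+\eta q$ for large $|x|$. Fact B, applied on large balls, gives $V_1-\eta q\le V_2+\eta q$ everywhere. Letting $\eta\downarrow0$ and exchanging the indices, we get $V_1=V_2$.

All subsequential limits in §3.4 therefore coincide, and the whole family $V^\epsilon$ converges. This proves the theorem. ∎

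## 4. Scope of the argument

The form of $b$ and $\sigma$ entered only through Lemma 1. The theorem thus holds for any Lipschitz fast coefficients, in any dimension, for which that lemma holds.

An example is the Grushin system $\sigma(y)=\operatorname{diag}(1,y_1)$, $b(y)=-ky$ on $\mathbb R^2$. The same computation gives $\mathbb E|\Delta(s)|^2\le(1+2s)e^{-2ks}|\Delta(0)|^2$. A stationary solution is given by $Z_1$ as above and $Z_2(s)=\sqrt2\int_{-\infty}^se^{-k(s-r)}Z_1(r)\,dW_2(r)$. Hence the convergence theorem of [15] holds for every $k>0$ instead of $k>1$, and without its differentiability assumption.

The method relies on the control representation and on the fast variable being autonomous. It does not reprove the regularity results for correctors in [14], which the convergence theorem no longer needs.
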